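\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{Twist inequalities and a complete cabling formula for the $\nu^+$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\punc}{punc}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\begin{abstract}
Sato proved that if a knot $J$ arises from a knot $K$ by one positive full-twist with linking number $n>0$, then $\nu^+(J\#(-K))$ lies in an explicit interval of length $n-1$. We show that an interval of the same length suffices for any number $m$ of positive full-twists. The twisted strands may also be tied into a knot $C$, provided that $m\geq 2\nu^+(C)$ or that they are coherently oriented. The lower bound needs neither assumption. We also compute the whole $V_k$-sequence of every cable knot. In particular, $\nu^+(C_{p,q})=\max\{0,\,p\nu^+(C)+(p-1)(q-1)/2\}$ for all $q$. This was known for large $q$ by work of Wu, and as an inequality by work of Sato.
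\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twist inequalities for the $\nu^+$-invariant}

The concordance invariant $\nu^+$ of Hom and Wu \cite{hom-wu} takes values in $\Z_{\geq0}$ and satisfies $\tau\leq\nu^+\leq g_4$. Sato \cite[Theorem 1.1]{sato} showed that if a positive full-twist with linking number $n>0$ turns $K$ into $J$, then
\begin{equation}\label{eq sato}
\frac{(n-1)(n-2)}{2}\leq \nu^+(J\#(-K))\leq\frac{n(n-1)}{2},
\end{equation}
and that $\nu^+(J\#(-K))=0$ if $n=0$. Here $-K$ is the concordance inverse of $K$. Since $\nu^+$ is subadditive, the upper bound can be iterated. The lower bound cannot.

We extend both bounds to the following operation. Let $D$ be a disk whose interior meets $K$ transversely, oriented so that $n=\lk(K,\partial D)\geq0$, and write $|K\cap D|=n+2\delta$. The exterior of $\partial D$ is a solid torus containing $K$. Given a knot $C$ and an integer $m$, map this solid torus onto a tubular neighborhood of $C$, sending its preferred longitude to the $m$-framed longitude. If $J$ is the image of $K$, we say that $J$ is obtained from $K$ by a {\it $(C,m)$-twist with $n$-linking}. Thus $J$ is the $m$-twisted satellite of $C$ with pattern $(K,D)$. For the unknot $O$, an $(O,m)$-twist consists of $m$ full-twists along $D$. Our main theorem is the following.

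\begin{thm}\label{thm main}
Let $J$ be obtained from $K$ by a $(C,m)$-twist with $n$-linking, and put
$$
\ell=n\nu^+(C)+\frac{(n-1)(mn-2)}{2},\qquad \ell_+=\max\{\ell,0\}.
$$
\begin{enumerate}
\item If $n=0$ and $m\geq2\nu^+(C)$, then $\nu^+(J\#(-K))=0$.
\item If $n>0$ and $m\geq2\nu^+(C)$, then
$$
n\nu^+(C)+\frac{(n-1)(mn-2)}{2}\leq\nu^+(J\#(-K))\leq n\nu^+(C)+\frac{mn(n-1)}{2}.
$$
\item If $n>0$, then for every $m\in\Z$ we have
$$
\ell_+\leq\nu^+(J\#(-K))\leq\ell_++(n-1)+\delta.
$$
\end{enumerate}
\end{thm}

Sato's theorem is the case $(C,m)=(O,1)$. The bounds in (2) are $\ell$ and $\ell+n-1$, so the gap between them does not grow with $m$ or $C$. For $C=O$, our lower bound exceeds $m$ times the lower bound in \eqref{eq sato} by $(m-1)(n-1)$. Both the bounds and the hypothesis in (2) are sharp, in the following sense.

\begin{prop}\label{prop sharp}
Fix $C$, $m$ and $n>0$.
\begin{enumerate}
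\item If $\ell\geq0$, then every integer in $[\ell,\ell+n-1]$ equals $\nu^+(J\#(-K))$ for some pair $(K,D)$ with $\delta=0$.
\item If $C$ is the unknot or a positive torus knot and $m<2\nu^+(C)$, then $\nu^+(J\#(-K))$ is unbounded as $(K,D)$ varies.
\end{enumerate}
\end{prop}

We do not claim that the upper bound in Theorem \ref{thm main}(3) is optimal when $\ell<0$ or $\delta>0$. As in \cite{sato}, subadditivity lets us separate $J$ from $K$.

\begin{cor}\label{cor JK}
In Theorem \ref{thm main}, let $n>0$. Then $\nu^+(J)\geq\ell-\nu^+(-K)$ for every $m$, and $\nu^+(J)\leq\ell+n-1+\nu^+(K)$ for $m\geq2\nu^+(C)$.
\end{cor}

For example, an untwisted satellite $J$ of $C$ whose pattern is slice in $S^3$ and has winding number $n>0$ satisfies $\nu^+(J)-1\geq n(\nu^+(C)-1)$.

\begin{remark}
For a single twist, constraints related to \eqref{eq sato} appear in \cite{aceto-golla,allen-livingston}. Van Cott \cite{vancott} and Roberts \cite{roberts} bounded $\tau$ of twisted satellites from both sides, with errors depending on the geometric intersection number. Baker and Motegi \cite{baker-motegi} and Azarpendar \cite{azarpendar} studied $g_4$ and $\tau$ as $m\to\infty$. One-sided twist inequalities for $\Upsilon$ are proved in \cite{zemke,ballinger-dunkerley}. The two-sided bound in Theorem \ref{thm main}(2) depends on $(K,D)$ only through $n$.
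\end{remark}

\subsection{A cabling formula for all cables}

Let $C_{p,q}$ be the $(p,q)$-cable of $C$, where $p>0$ is the winding number. Wu \cite{wu} proved that $\nu^+(C_{p,q})=p\nu^+(C)+(p-1)(q-1)/2$ if $q>0$ and $q\geq(2\nu^+(C)-1)p-1$, and left the other cases open. Sato \cite[Theorem 1.3]{sato} deduced from \eqref{eq sato} that the inequality $\geq$ holds for all $q$. We determine the exact value.

\begin{thm}\label{thm nu cable}
For every knot $C$ and all coprime integers $p\geq2$ and $q$,
$$
\nu^+(C_{p,q})=\max\left\{0,\ p\nu^+(C)+\frac{(p-1)(q-1)}{2}\right\}.
$$
\end{thm}

This is needed for Theorem \ref{thm main}(3). It follows from a formula for the $V_k$-sequence of Ni and Wu \cite{ni-wu}, which we extend to negative indices by $V_{-k}=V_k+k$.

\begin{thm}\label{thm V cable}
Let $C,p,q$ be as above and let $k\in\Z$. For $0\leq j\leq p-1$ put
$$
s_j=\left\lfloor\frac1p\left(k-\frac{(p-1)(q-1)}{2}+jq\right)\right\rfloor .
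$$
Then
$$
V_k(C_{p,q})=\max_{0\leq j\leq p-1}\big\{V_{s_j}(C)-(s_0+\dots+s_{j-1})\big\}.
$$
\end{thm}

Wu's computation covers the range $q>0$, $|k|\leq pq/2$, and we use it. Chen, Zemke and Zhou \cite{czz} give a procedure for computing knot Floer complexes of cables from the complex of the companion, but we know of no closed formula for $V_k$ or $\nu^+$ derived from it.

\subsection{The idea of proofs: embeddings of knot traces}

Let $X_N(K)$ be the trace of $N$-surgery on $K$. In the situation of Theorem \ref{thm main}, the trace $X_{mn^2}(J\#(-K))$ embeds in $X_m(C)$. Correction terms then give the following.

\begin{prop}\label{prop trace}
Let $m>0$ and $n\geq 0$. Suppose that $X_{mn^2}(L)$ embeds in $\Int X_m(C)$, with a generator of $H_2$ mapping to $n$ times a generator.
\begin{enumerate}
\item If $n=0$, then $V_0(L)\leq V_{\lfloor m/2\rfloor}(C)$.
\item If $n>0$, then for all integers $i,j$ with $|i|\leq m/2$ and $0\leq j\leq n-1$,
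$$
V_{n(i-jm)+\frac{mn(n-1)}{2}}(L)=V_i(C)-ij+\frac{mj(j+1)}{2}.
$$
\end{enumerate}
\end{prop}

For $(C,m)=(O,1)$ this is \cite[Proposition 1.9]{sato}. The proof combines Sato's method with a rational homology cobordism of the kind that Cochran, Franklin, Hedden and Horn \cite{cfhh} built for $0$-surgeries.

The correction terms of $\partial X_N(K)$ detect $V_k(K)$ only for $|k|\leq N/2$, which is the reason for Wu's restriction on $q$. The other $V_k(K)$ are detected by relations among cobordism maps. Let $Z$ be a simply connected $4$-manifold with connected boundary, and let $\punc Z$ be the complement of an open ball in it. For a Spin$^c$ structure $\fs$ on $Z$, let $\Phi_Z(\fs)\in HF^-(\partial Z)$ be the image of the generator of $HF^-(S^3)$ under the map induced by $(\punc Z,\fs)$.

\begin{prop}\label{prop relation}
Suppose that $X_N(K)\subset Z$, and let $h\in H_2(Z)$ be the image of a generator. Let $\fs$ satisfy $\langle c_1(\fs),h\rangle+N=2k$.
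\begin{enumerate}
\item For every integer $t\geq V_k(K)$,
\begin{equation}\label{eq relation}
U^t\,\Phi_Z(\fs)=U^{t+k}\,\Phi_Z(\fs+\PD(h)).
\end{equation}
\item Let $Z=X_N(K)$, $N\neq0$ and $k\geq\max\{0,N/2\}$. If \eqref{eq relation} holds for an integer $t\geq0$, then $t\geq V_k(K)$.
\end{enumerate}
\end{prop}

We read this off from the mapping cone formula. Related uses of that formula appear in \cite{hom-lidman,mmp}, and trace maps on $\widehat{HF}$ are used to detect $\nu$ in \cite{hmp,hom-wan}. To prove Theorem \ref{thm V cable}, we glue a negative definite plumbing to $X_{pq}(C_{p,q})$. The result contains a trace of $C$, and a chain of $p$ relations for $C$ yields one relation for $C_{p,q}$.

\section{Preliminaries}

This section collects the known results that we use. Manifolds are smooth, compact and oriented, and embeddings of codimension $0$ preserve orientation. We take $HF^-$ with coefficients in $\F[[U]]$, where $\F=\Z/2\Z$. Given a generator $h$ of $H_2(X_N(K))$, let $\fs_k$ be the Spin$^c$ structure on $X_N(K)$ with
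$$
\langle c_1(\fs_k),h\rangle=2k-N.
$$
Then $\fs_k+\PD(h)=\fs_{k+N}$, and $\fs_k$ and $\fs_{k+N}$ agree on the boundary $S^3_N(K)$.

\subsection{The $V_k$-sequence}

The $V_k(K)$ are non-negative concordance invariants, and $V_k(K)=0$ if and only if $k\geq\nu^+(K)$ \cite{ni-wu,hom-wu}. For all $k,l\in\Z$,
\begin{gather}
V_{k+1}(K)\leq V_k(K)\leq V_{k+1}(K)+1,\qquad V_{-k}(K)=V_k(K)+k,\label{eq V}\\
V_{k+l}(K\#K')\leq V_k(K)+V_l(K').\label{eq subadd}
\end{gather}
The last inequality is \cite[Proposition 6.1]{bcg} for $k,l\geq0$. It holds for all $k,l$ by taking tensor products of cycles, since $-2V_k(K)$ is the top degree of a cycle in $CFK^\infty(K)\{i\leq0,\,j\leq k\}$ that is non-zero in $H_*(CFK^\infty(K))$. It follows that $\nu^+$ is subadditive. As $\nu^+\leq g_4$, a genus $g$ cobordism between knots changes $\nu^+$ by at most $g$.

\begin{prop}[{\cite[Lemmas 4.1 and 5.1]{wu}}]\label{prop wu}
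Let $p,q>0$ be coprime and $0\leq k\leq pq/2$. Let $\phi\in\{0,\dots,q-1\}$ be the residue of $k-(p-1)(q-1)/2$ modulo $q$. Then
$$
V_k(C_{p,q})=V_k(T_{p,q})+\max\big\{V_{\lfloor\phi/p\rfloor}(C),\,V_{\lfloor(p+q-1-\phi)/p\rfloor}(C)\big\}.
$$
\end{prop}

(The arXiv version of \cite{wu} prints a factor $2$ before the maximum. Subtracting the two equations from which the lemma is derived there gives the formula above.) For the torus knot, $V_k(T_{p,q})$ is the number of elements of the semigroup $p\Z_{\geq0}+q\Z_{\geq0}$ that are smaller than $(p-1)(q-1)/2-k$; see \cite{borodzik-livingston}.

\subsection{Correction terms}

By \cite[Proposition 1.6]{ni-wu} and \eqref{eq V}, for $N>0$ and $|k|\leq N/2$ we have
\begin{equation}\label{eq NW}
d(S^3_N(K),\fs_k)=\frac{(2k-N)^2}{4N}-\frac14-2V_k(K).
\end{equation}
Let $W$ be a negative definite cobordism with $b_1(W)=0$ from $Y_1$ to $Y_2$, both rational homology spheres. By \cite[Section 9]{os-abs}, every Spin$^c$ structure $\fs$ on $W$ induces an isomorphism on $HF^\infty$ of degree $(c_1(\fs)^2+b_2(W))/4$, and
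\begin{equation}\label{eq definite}
d(Y_2,\fs)-d(Y_1,\fs)\geq\frac{c_1(\fs)^2+b_2(W)}{4}.
\end{equation}
If $W$ is a rational homology cobordism, then $d(Y_1,\fs)=d(Y_2,\fs)$.

If $P$ is a linear plumbing of $r$ spheres with weights at most $-2$, then by \cite[Corollary 1.5]{os-plumbed},
\begin{equation}\label{eq plumbing}
d(\partial P,\ft)=\max_{\fs|_{\partial P}=\ft}\frac{c_1(\fs)^2+r}{4}.
\end{equation}

\subsection{Cobordism maps}

We use three standard properties.

First, if a cobordism is cut along a rational homology sphere, its map in each Spin$^c$ structure is the composite of the maps of the two pieces \cite[Theorem 3.4]{os-triangles}.

Second, blowing up does not change the map, provided that $c_1$ evaluates to $\pm1$ on the exceptional sphere \cite[Theorem 3.7]{os-triangles}.

Third, the K\"unneth map $HF^-(Y)\otimes HF^-(Y')\to HF^-(Y\#Y')$ is natural with respect to cobordisms of either summand \cite[Proposition 4.4]{os-abs}. It is an isomorphism when $Y'$ is a lens space.

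We also need the mapping cone formula of \cite{os-integer} in its minus version \cite[Theorems 1.1 and 14.3]{mo}; see also \cite[Theorem 2.3]{hom-lidman}.

\begin{thm}\label{thm cone}
For $N\neq0$ there is an exact sequence
$$
\prod_{k\in\Z}H_*(A_k^-)\longrightarrow\prod_{k\in\Z}\F[[U]]\,e_k\longrightarrow HF^-(S^3_N(K)).
$$
The second map sends $e_k$ to $\Phi_{X_N(K)}(\fs_k)$. Each $H_*(A^-_k)$ is the sum of $\F[[U]]$ and a torsion module, and the first map sends the generator of this $\F[[U]]$ to
$$
\rho_k=U^{V_k(K)}e_k+U^{V_k(K)+k}e_{k+N}.
$$
\end{thm}

Thus the kernel of the second map consists of the possibly infinite sums $\sum\lambda_k\rho_k$ with $\lambda_k\in\F[[U]]$.

\section{Proof of Proposition \ref{prop trace}}

We begin by constructing the embedding to which the proposition will be applied.

\begin{lem}\label{lem planar}
Let $J$ be obtained from $K$ by a $(C,m)$-twist with $n$-linking, and let $L=J\#(-K)$. Let $\mathcal L$ be the link of $n+2\delta$ parallel $m$-framed copies of $C$, oriented by the signs of the points of $K\cap D$.
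\begin{enumerate}
\item There is a connected genus zero cobordism in $S^3\times[0,1]$ from $L$ to $\mathcal L$.
\item $X_{mn^2}(L)$ embeds in $\Int X_m(C)$, with a generator of $H_2$ mapping to $n$ times a generator.
\end{enumerate}
\end{lem}

\begin{proof}
The knot $J$ arises from $K$ by replacing the strands through $D$ with $m$-framed parallel copies of an arc knotted as $C$. One saddle move turns such an arc into a trivial arc and a split copy of $C$. Parallel copies of this move turn $L$ into the split union of $K\#(-K)$ and $\mathcal L$. Each saddle increases the number of components, so the resulting surface is connected and has genus zero. Capping off $K\#(-K)$ with a slice disk proves (1).

Place this cobordism in a collar of the boundary of the $0$-handle of $X_m(C)$, so that $L$ lies on the boundary of a smaller ball $B$. Cap off $\mathcal L$ with parallel copies of the core of the $2$-handle. We obtain a disk outside $\Int B$ with boundary $L$. The union of $B$ and a neighborhood of this disk is a trace $X_N(L)$ whose generator maps to $n$ times a generator. Comparing self-intersections gives $N=mn^2$.
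\end{proof}

\begin{proof}[Proof of Proposition \ref{prop trace}]
Suppose first that $n>0$, and put $N=mn^2$. The inclusion $X_N(L)\subset X_m(C)$ is a rational homology equivalence. Its complement is therefore a rational homology cobordism from $S^3_N(L)$ to $S^3_m(C)$. The structure $\fs_{i-jm}$ on $X_m(C)$ agrees with $\fs_i$ on the boundary. It restricts to $\fs_k$ on $X_N(L)$, where
$$
2k-N=n(2i-2jm-m),\quad\text{that is,}\quad k=n(i-jm)+\frac{mn(n-1)}2.
$$
We have $|2k|=n\,|2i+m(n-1-2j)|\leq N$. So \eqref{eq NW} applies at both ends, and the equality of correction terms reads
$$
2V_k(L)-2V_i(C)=\frac{(2i-2jm-m)^2-(2i-m)^2}{4m}=-2ij+mj(j+1).
$$
This proves (2).

Now let $n=0$. A handle slide gives $X_1(L)\subset X_0(L)\#\mathbb CP^2\subset X_m(C)\#\mathbb CP^2$, and the generator of $H_2(X_1(L))$ maps to the class of a projective line. The complement $W$ of $X_1(L)$ has $b_1(W)=0$ and intersection form $(m)$. So $-W$ is a negative definite cobordism from $S^3_m(C)$ to $S^3_1(L)$. Let $i=\lfloor m/2\rfloor$, extend $\fs_i$ over $\mathbb CP^2$, and restrict it to $-W$. By \eqref{eq NW} and \eqref{eq definite},
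$$
-2V_0(L)-\frac{(2i-m)^2}{4m}+\frac14+2V_i(C)\geq-\frac{(2i-m)^2}{4m}+\frac14.
$$
This proves (1).
\end{proof}

We record a consequence of the case $(C,m)=(O,1)$.

\begin{lem}\label{lem one twist}
Let $J$ be obtained from $K$ by one positive full-twist with $n$-linking, $n>0$. For $k\in\Z$ and $0\leq j\leq n-1$,
$$
V_{k+\frac{n(n-1)}{2}-nj}(J)\leq V_k(K)+\frac{j(j+1)}{2}.
$$
In particular, $\nu^+(J)\leq\nu^+(K)+n(n-1)/2$.
\end{lem}

\begin{proof}
The knot $J$ is concordant to $K\#L$, where $L=J\#(-K)$. Apply \eqref{eq subadd}, Lemma \ref{lem planar}, and Proposition \ref{prop trace}(2) with $i=0$.
\end{proof}

\section{Proof of Proposition \ref{prop relation}}

In this section $V_k$ stands for $V_k(K)$.

\begin{proof}[Proof of Proposition \ref{prop relation}]
We start with (1). Push $X_N(K)$ into $\Int Z$ and let $W$ be its complement. Suppose that $N\neq0$. The element $U^{t-V_k}\rho_k$ of Theorem \ref{thm cone} gives
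$$
U^t\Phi_{X_N(K)}(\fs_k)=U^{t+k}\Phi_{X_N(K)}(\fs_{k+N}).
$$
The structures $\fs$ and $\fs+\PD(h)$ restrict to $\fs_k$ and $\fs_{k+N}$ on $X_N(K)$, and they agree on $W$. Applying the map of $W$ gives \eqref{eq relation}.

If $N=0$, blow up once and let $E$ be the exceptional class. A handle slide gives $X_{-1}(K)\subset Z\#\overline{\mathbb CP^2}$ with generator $h'=h+E$. Extend $\fs$ to $\fs'$ with $\langle c_1(\fs'),E\rangle=1$. Then
$$
\langle c_1(\fs'),h'\rangle-1=2k,\qquad\langle c_1(\fs'+\PD(h')),E\rangle=-1 .
$$
So \eqref{eq relation} follows from the case $N=-1$ and the blow-up formula.

We turn to (2). By Theorem \ref{thm cone}, there are $\lambda_j\in\F[[U]]$ with
\begin{equation}\label{eq kernel}
U^te_k+U^{t+k}e_{k+N}=\sum_j\lambda_j\rho_j .
\end{equation}
If $N>0$, we compare coefficients of $e_k$ and use \eqref{eq V} to get
$$
U^t=\lambda_kU^{V_k}+\lambda_{k-N}U^{V_{N-k}}.
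$$
Since $N-k\leq k$, we have $V_{N-k}\geq V_k$. Hence $t\geq V_k$.

If $N<0$, give $e_j$ degree $(2j-N)^2/4N$ and $U$ degree $-2$. Every $\rho_j$ is homogeneous, and so is the left side of \eqref{eq kernel}. We may therefore discard all terms of other degrees, as well as those with $j\not\equiv k \pmod N$. As $\deg e_j\to-\infty$ when $|j|\to\infty$, only finitely many terms remain. Let $i_0$ and $i_1$ be the least and the greatest $i$ with $\lambda_{k+iN}\neq0$. Both $e_{k+i_0N}$ and $e_{k+(i_1+1)N}$ have non-zero coefficients on the right side, which forces $i_0=i_1=0$. Thus $U^t=\lambda_kU^{V_k}$, and again $t\geq V_k$.
\end{proof}

\section{The $V_k$-sequence of cable knots}

Here we prove Theorems \ref{thm V cable} and \ref{thm nu cable}. Fix $C$ and coprime integers $p\geq2$ and $q$, and write
$$
\theta=\frac{(p-1)(q-1)}2,\qquad s_j=\left\lfloor\frac{k-\theta+jq}{p}\right\rfloor,\qquad S_j=\sum_{l=0}^{j-1}s_l,
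$$
$$
f_j=V_{s_j}(C)-S_j=V_{-s_j}(C)-S_{j+1}.
$$
We write $s_j(k)$ and $f_j(k)$ when $k$ varies. The sequence $s_0,\dots,s_{p-1}$ is monotone. The numbers $k-\theta+jq$ with $0\leq j\leq p-1$ run through all residues modulo $p$, and $\lfloor(p-1-y)/p\rfloor=-\lfloor y/p\rfloor$ for $y\in\Z$. These two facts give
\begin{equation}\label{eq symmetry}
S_p=k,\qquad s_{p-1-j}(-k)=-s_j(k),\qquad f_{p-1-j}(-k)=f_j(k)+k.
\end{equation}
By \eqref{eq V}, Theorem \ref{thm V cable} therefore holds for $k$ if and only if it holds for $-k$.

\subsection{The lower bound}

We first put Wu's formula into our form.

\begin{lem}\label{lem wu range}
Theorem \ref{thm V cable} holds if $q>0$ and $|k|\leq pq/2$.
\end{lem}

\begin{proof}
We may assume $k\geq0$. Put $x=k-\theta$. Each element of $p\Z_{\geq0}+q\Z_{\geq0}$ is uniquely $jq+lp$ with $0\leq j\leq p-1$ and $l\geq0$. It is smaller than $-x$ exactly when $l<-s_j$. Hence $V_k(T_{p,q})=\sum_j\max\{-s_j,0\}$.

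Suppose that $x<0$, and let $i$ be the least index with $x+iq\geq0$. Since $x\geq-\theta$, we have $1\leq i\leq p-1$. Then $\phi=x+iq$, the least of the $S_j$ is $S_i$, and $V_k(T_{p,q})=-S_i$. The first expression for $f_j$ gives $f_j\leq f_i$ for $j\geq i$. The second gives $f_j\leq f_{i-1}$ for $j<i$. Therefore
$$
\max_jf_j=-S_i+\max\{V_{s_i}(C),V_{-s_{i-1}}(C)\}.
$$
Here $s_i=\lfloor\phi/p\rfloor$ and $-s_{i-1}=\lfloor(p+q-1-\phi)/p\rfloor$, so this equals $V_k(C_{p,q})$ by Proposition \ref{prop wu}.

Suppose that $x\geq0$. Then $V_k(T_{p,q})=0$ and $\max_jf_j=f_0=V_{\lfloor x/p\rfloor}(C)$. The assumption on $k$ says that $x\leq p+q-1-x$. If $x<q$, then $\phi=x$, and Proposition \ref{prop wu} gives $V_k(C_{p,q})=f_0$. If $x\geq q$, then $\phi<x<p$, and both $V_k(C_{p,q})$ and $f_0$ equal $V_0(C)$.
\end{proof}

Next we twist into Wu's range, as Sato does for $\nu^+$.

\begin{lem}\label{lem lower}
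For all $q$, all $k$ and $0\leq j\leq p-1$, we have $V_k(C_{p,q})\geq f_j$.
\end{lem}

\begin{proof}
Fix $j$, and replace $(q,k)$ by $(q+p,\ k+p(p-1)/2-pj)$. Then $s_l$ becomes $s_l+l-j$, so $f_j$ increases by exactly $j(j+1)/2$. The knot $C_{p,q+p}$ is obtained from $C_{p,q}$ by a positive full-twist with $p$-linking. By Lemma \ref{lem one twist}, the difference $V_k(C_{p,q})-f_j$ does not increase under this replacement.

Each replacement changes $k$ by at most $p(p-1)/2$ and increases $pq/2$ by $p^2/2$. After finitely many of them, Lemma \ref{lem wu range} applies and the difference is non-negative. So it was non-negative at the start.
\end{proof}

\subsection{A $4$-manifold containing both traces}

Put $a=\lfloor q/p\rfloor$, $p_0=p$ and $p_1=q-ap$. Define integers $a_1,\dots,a_r\geq2$ and $p_0>p_1>\dots>p_r=1>p_{r+1}=0$ by
$$
p_{i-1}=a_ip_i-p_{i+1}\qquad(1\leq i\leq r).
$$
Let $u_1$ be a meridian of $C$, and let $u_{i+1}$ be a meridian of $u_i$. Let $Z$ be obtained from $B^4$ by attaching $2$-handles along $C,u_1,\dots,u_r$ with framings $a,-a_1,\dots,-a_r$. Slam-dunks show that $Y=\partial Z$ is $S^3_{q/p}(C)$.

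Let $h_0,\dots,h_r$ be the corresponding basis of $H_2(Z)$, oriented so that $h_i\cdot h_{i+1}=1$. Then $Z$ contains $X_a(C)$, with generator $h_0$. It also contains the plumbing $P$ given by $u_1,\dots,u_r$, whose boundary $\Lambda$ is a lens space of order $p$. The class $\gamma=\sum_{i=0}^rp_ih_i$ satisfies
$$
\gamma\cdot h_0=q,\qquad\gamma\cdot h_i=0\quad(i\geq1),\qquad\gamma\cdot\gamma=pq.
$$
It is primitive, so it generates the orthogonal complement of $H_2(P)$.

Let $X=X_{pq}(C_{p,q})$. The next lemma is a four-dimensional form of the reducible surgery on a cable knot \cite{gordon}.

\begin{lem}\label{lem embed}
The trace $X$ embeds in $\Int Z$ with generator $\gamma$, and $\partial X=Y\#(-\Lambda)$. Its complement is the connected sum, along arcs joining the two ends, of $Y\times[0,1]$ and the cobordism $\punc P$ from $-\Lambda$ to $S^3$.
\end{lem}

\begin{proof}
Let $\kappa\subset\Lambda$ be a meridian of $u_1$, with tubular neighborhood $T_1$. Then $Z$ is obtained from $B^4\natural P$ by attaching a $2$-handle along $C\#\kappa$. The $1$-handle of the boundary sum and this $2$-handle together form a product $T_1\times[0,1]$. So $Z=B^4\cup_{T_1}P$, where $T_1$ is identified with a tubular neighborhood of $C$.

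The complement $T_2$ of $T_1$ in $\Lambda$ is the surgery solid torus of $Y=S^3_{q/p}(C)$. Its meridian is thus the curve $C_{p,q}\subset\partial T_1$. Let $H\subset T_2$ be a neighborhood of a meridian disk. Then $\Lambda^\circ=T_1\cup H$ is the complement of an open $3$-ball in $\Lambda$.

Write $P=(\Lambda\times[0,1])\cup P'$, where $\Lambda\times\{0\}=\partial P$ and $P'$ is a smaller copy of $P$. The union $B^4\cup(T_1\times[0,1])$ is a $4$-ball. The piece $H\times[0,1]$ is a $2$-handle attached to it along $C_{p,q}$, with the framing $pq$ induced by $\partial T_1$. Hence
$$
B^4\cup(\Lambda^\circ\times[0,1])\cong X .
$$
Its boundary is $Y\#(-\Lambda)$, and it meets $P'$ in the punctured summand $\Lambda^\circ\times\{1\}$. The rest of $Z$ is a $4$-ball attached to $X\cup P'$ along a $3$-ball, so $Z\cong X\cup_{\Lambda^\circ}P'$. After pushing $X$ into the interior, its complement is $(\partial X\times[0,1])\cup_{\Lambda^\circ}P'$, which is the stated cobordism.

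A generator of $H_2(X)$ is orthogonal to $H_2(P)$ and has square $pq\neq0$. So it equals $\pm\gamma$.
\end{proof}

Call a Spin$^c$ structure $\fs$ on $Z$ {\it sharp} if
$$
\langle c_1(\fs),y\rangle+y\cdot y\leq0\qquad\text{for all }y\in H_2(P).
$$

\begin{lem}\label{lem iota}
There is an $\F[[U]]$-linear map $\iota\colon HF^-(\partial X)\to HF^-(Y)$, injective on the summand of each Spin$^c$ structure, such that $\Phi_Z(\fs)=\iota(\Phi_X(\fs|_X))$ for every sharp $\fs$.
\end{lem}

\begin{proof}
For each Spin$^c$ structure $\ft$ on $\Lambda$, let $\xi_\ft$ be the homogeneous generator of $HF^-(-\Lambda,\ft)\cong\F[[U]]$. Identify $HF^-(\partial X)$ with $HF^-(Y)\otimes HF^-(-\Lambda)$ and define $\iota(\eta\otimes\xi_\ft)=\eta$. This is injective on each Spin$^c$ summand.

Let $\fs$ be sharp and $\ft=\fs|_\Lambda$. The extensions of $\ft$ over $P$ are the structures $\fs|_P+\PD(y)$ with $y\in H_2(P)$. Adding $\PD(y)$ changes $c_1^2$ by $4(\langle c_1(\fs),y\rangle+y\cdot y)$, so $\fs|_P$ attains the maximum in \eqref{eq plumbing}. The map $HF^-(-\Lambda,\ft)\to HF^-(S^3)$ induced by $(\punc P,\fs)$ is non-zero, because $P$ is negative definite. Its degree is $d(\Lambda,\ft)=d(S^3)-d(-\Lambda,\ft)$, so it sends $\xi_\ft$ to the generator.

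By Lemma \ref{lem embed} and naturality of the K\"unneth map, the complement of $X$ with the structure $\fs$ induces $\iota$ on $HF^-(\partial X,\fs|_{\partial X})$. The composition law finishes the proof.
\end{proof}

We now produce enough sharp structures. The greedy expansion below is the one that N\'emethi \cite{nemethi} uses to describe Spin$^c$ structures on lens spaces.

\begin{lem}\label{lem lattice}
For every $x\in\Z$ there is a Spin$^c$ structure $\ft_x$ on $Z$ such that
\begin{enumerate}
\item $\langle c_1(\ft_x),h_0\rangle+a=2\lfloor x/p\rfloor$,
\item $\ft_x|_X=\fs_{x+\theta}$ and $(\ft_x+\PD(h_0))|_X=\fs_{x+\theta+q}$, and
\item both $\ft_x$ and $\ft_x+\PD(h_0)$ are sharp.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=\lfloor x/p\rfloor$ and $w=p-1-(x-ps)$, so that $0\leq w<p_0$. Dividing successively by $p_1,\dots,p_r$, we write $w=\sum_{i=1}^rw_ip_i$ with integers $w_i\geq0$ such that
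\begin{equation}\label{eq greedy}
\sum_{l=i}^rw_lp_l<p_{i-1}\qquad(1\leq i\leq r).
\end{equation}
Define $\ft_x$ by
$$
\langle c_1(\ft_x),h_0\rangle=2s-a,\qquad\langle c_1(\ft_x),h_i\rangle=a_i-2-2w_i\quad(1\leq i\leq r).
$$
Then (1) holds. The recursion for the $p_i$ gives
\begin{equation}\label{eq telescope}
\sum_{l=i}^j(a_l-2)p_l=(p_{i-1}-p_i)-(p_j-p_{j+1})\qquad(1\leq i\leq j\leq r).
\end{equation}
Hence
$$
\langle c_1(\ft_x),\gamma\rangle=p(2s-a)+(p-p_1-1)-2w=2x-p-q+1=2(x+\theta)-pq .
$$
Together with $\gamma\cdot h_0=q$, this proves (2).

For (3), put $v_l=w_l-(a_l-2)$. We claim that
\begin{equation}\label{eq interval}
\sum_{l\in I}v_l\leq1\quad\text{for every interval }I\subset\{1,\dots,r\}.
\end{equation}
Otherwise, let $I=\{i,\dots,j\}$ be a minimal interval with sum at least $2$. If $i<j$, minimality forces every non-empty proper initial or final segment of $I$ to have sum exactly $1$. Then $(v_i,\dots,v_j)=(1,0,\dots,0,1)$. In this case, and also when $i=j$, we get $\sum_{l\in I}v_lp_l\geq p_i+p_j$. By \eqref{eq telescope}, $\sum_{l\in I}w_lp_l\geq p_{i-1}+p_{j+1}$. This contradicts \eqref{eq greedy} and proves the claim.

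Let $\varepsilon\in\{0,1\}$ and $y=\sum_{i=1}^ry_ih_i$. We must show that
$$
Q=-\langle c_1(\ft_x+\varepsilon\PD(h_0)),y\rangle-y\cdot y
$$
is non-negative. With $y_0=\varepsilon$ and $y_{r+1}=0$, expanding gives
$$
Q=\sum_{i=0}^r(y_i-y_{i+1})^2-\varepsilon+\sum_{i=1}^r\big((a_i-2)y_i(y_i-1)+2w_iy_i\big).
$$
Put $y_i^+=\max\{y_i,0\}$ and $z_i=\max\{-y_i,0\}$, so that $z_0=z_{r+1}=0$. Then
$$
(y_i-y_{i+1})^2\geq|y_i^+-y_{i+1}^+|+|z_i-z_{i+1}|,\qquad\sum_{i=0}^r|y^+_i-y^+_{i+1}|\geq\varepsilon .
$$
The $i$-th term of the last sum in $Q$ is at least $-2v_iz_i$. Indeed, it is non-negative if $y_i\geq0$, and $y_i(y_i-1)\geq2z_i$ if $y_i<0$. Therefore
$$
Q\geq\sum_{i=0}^r|z_i-z_{i+1}|-2\sum_{i=1}^rv_iz_i=2\sum_{e\geq1}\sum_I\Big(1-\sum_{l\in I}v_l\Big),
$$
where $I$ runs over the maximal intervals of $\{i\mid z_i\geq e\}$. By \eqref{eq interval}, $Q\geq0$.
\end{proof}

\subsection{Proof of the cabling formulas}

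\begin{proof}[Proof of Theorem \ref{thm V cable}]
Let $M=\max_jf_j$, and note that $M\geq f_0\geq0$. By \eqref{eq symmetry} and Lemmas \ref{lem wu range} and \ref{lem lower}, it remains to prove $V_k(C_{p,q})\leq M$ for $k\geq\max\{0,pq/2\}$.

Write $b_i=\Phi_X(\fs_i)$. For $0\leq j\leq p-1$, apply Proposition \ref{prop relation}(1) to $X_a(C)\subset Z$, the structure $\ft_{k-\theta+jq}$ and the exponent $M+S_j$. This is allowed by Lemma \ref{lem lattice}(1), since $M+S_j\geq V_{s_j}(C)$. By Lemmas \ref{lem iota} and \ref{lem lattice}, the resulting relation is
$$
U^{M+S_j}\,\iota(b_{k+jq})=U^{M+S_{j+1}}\,\iota(b_{k+(j+1)q}).
$$
Since $S_0=0$ and $S_p=k$, these $p$ relations combine to give
$$
U^M\iota(b_k)=U^{M+k}\iota(b_{k+pq}).
$$
The elements $b_k$ and $b_{k+pq}$ lie in the same Spin$^c$ summand of $HF^-(\partial X)$, on which $\iota$ is injective. Hence $U^Mb_k=U^{M+k}b_{k+pq}$. Proposition \ref{prop relation}(2) now gives $M\geq V_k(C_{p,q})$.
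\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nu cable}]
Put $\nu=\nu^+(C)$ and let $k\geq0$. We have $s_0\geq\nu$ if and only if $k\geq p\nu+\theta$. So it suffices to show that $V_k(C_{p,q})=0$ if and only if $s_0\geq\nu$. If $V_k(C_{p,q})=0$, then $f_0=V_{s_0}(C)=0$, and hence $s_0\geq\nu$.

Conversely, suppose that $s_0\geq\nu$, so that $f_0=0$. We show that $f_j\leq0$ for $j\geq1$. By \eqref{eq V}, we have $V_s(C)\leq\max\{\nu-s,0\}$ for all $s$. If $s_j\geq0$, then $s_0,\dots,s_j\geq0$ by monotonicity, and $f_j\leq\nu-s_0\leq0$.

If $s_j<0$, then $s_l<0$ for all $l\geq j$, and
$$
f_j=V_{-s_j}(C)-k+\sum_{l=j+1}^{p-1}s_l .
$$
Since $p\geq2$, \eqref{eq symmetry} gives $-s_{p-1}(k)=s_0(-k)\geq s_0(k)-k\geq\nu-k$. For $j=p-1$ we obtain $f_j\leq V_{\nu-k}(C)-k\leq0$. For $j<p-1$ we obtain $f_j\leq\nu-k+s_{p-1}\leq0$.
\end{proof}

\section{Proof of the twist inequalities}

We can now prove the main theorem, its corollary and its sharpness.

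\begin{proof}[Proof of Theorem \ref{thm main}]
Fix $K$, $D$ and $C$. Write $\nu=\nu^+(C)$, and let $L_m=J\#(-K)$ be the knot given by the $(C,m)$-twist. By Lemma \ref{lem planar}, Proposition \ref{prop trace} applies to $L_m$ whenever $m>0$.

We first prove (1) and the upper bound in (2), so let $m\geq2\nu$. If $m>0$ and $n=0$, then $V_0(L_m)\leq V_{\lfloor m/2\rfloor}(C)=0$. If $m>0$ and $n>0$, the choice $(i,j)=(\nu,0)$ gives
$$
V_{n\nu+\frac{mn(n-1)}2}(L_m)=V_\nu(C)=0 .
$$
If $m=0$, then $\nu=0$. By \cite[Proposition 1.7]{sato}, if $\nu^+(C\#(-C'))=0$, then the untwisted satellites $J$ and $J'$ of $C$ and $C'$ with any common pattern satisfy $\nu^+(J\#(-J'))=0$. Taking $C'=O$ gives $\nu^+(L_0)=0$, as required.

Next we prove the lower bounds in (2) and (3). Let $n>0$. If $m\geq\max\{2\nu,2\}$, the choice $(i,j)=(\nu-1,0)$ gives
$$
V_{\ell-1}(L_m)=V_{n(\nu-1)+\frac{mn(n-1)}2}(L_m)=V_{\nu-1}(C)>0,
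$$
so $\nu^+(L_m)\geq\ell$. For any $m$, the knot $L_{m+1}$ is obtained from $L_m$ by a positive full-twist with $n$-linking. Lemma \ref{lem one twist} gives $\nu^+(L_m)\geq\nu^+(L_{m+1})-n(n-1)/2$. Lowering $m$ by one also lowers $\ell$ by $n(n-1)/2$, so downward induction gives $\nu^+(L_m)\geq\ell$ for all $m$. As $\nu^+\geq0$, we have $\nu^+(L_m)\geq\ell_+$.

Finally we prove the upper bound in (3), by a genus estimate of the type used in \cite{vancott,roberts}. Start with the cobordism of Lemma \ref{lem planar}(1). Join the $\delta$ negative points of $K\cap D$ to $\delta$ positive ones by disjoint arcs in $D$ that avoid the other points. The products of these arcs with $C$ are disjoint annuli, which cap off $2\delta$ components of $\mathcal L$. This gives a connected genus $\delta$ cobordism from $L_m$ to the $(n,mn)$-cable link of $C$. A further $n-1$ bands turn that link into the knot $C_{n,mn-1}$, and each raises the genus by one. Hence
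$$
\nu^+(L_m)\leq\nu^+(C_{n,mn-1})+(n-1)+\delta .
$$
We have $\nu^+(C_{n,mn-1})=\ell_+$, by Theorem \ref{thm nu cable} if $n\geq2$ and trivially if $n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor JK}]
By subadditivity,
$$
\nu^+(J\#(-K))-\nu^+(-K)\leq\nu^+(J)\leq\nu^+(J\#(-K))+\nu^+(K).
$$
Now apply Theorem \ref{thm main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop sharp}]
For (1), let $0\leq e\leq n-1$. Let $K$ be the closure of the $n$-braid $\sigma_1\cdots\sigma_e\sigma_{e+1}^{-1}\cdots\sigma_{n-1}^{-1}$, and let $D$ be a standard disk bounded by the braid axis. Then $K$ is unknotted and $\delta=0$. Let $J_e$ be the result of the $(C,m)$-twist. We have $J_0=C_{n,mn-1}$ and $J_{n-1}=C_{n,mn+1}$, so Theorem \ref{thm nu cable} gives $\nu^+(J_0)=\ell$ and $\nu^+(J_{n-1})=\ell+n-1$. Consecutive knots $J_e$ differ by a crossing change, which changes $\nu^+$ by at most one. Hence $\nu^+(J_e)=\ell+e$.

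For (2) we follow the Legendrian argument of \cite{cfhh,ray}. The maximal Thurston--Bennequin number of $C$ is $2\nu^+(C)-1$, so $C$ has a Legendrian representative with $\mathrm{tb}=m$. The Mazur pattern $R$ has winding number one and is unknotted in $S^3$. It has a Legendrian diagram with $\mathrm{tb}=0$ and $\mathrm{rot}=2$ \cite{ray}. Applied to a Legendrian knot with $\mathrm{tb}=m$, this diagram produces the $m$-twisted satellite, again with $\mathrm{tb}=m$, and increases $\mathrm{rot}$ by $2$.

Let $C_j$ be the result of $j$ such steps. Since $\mathrm{tb}+|\mathrm{rot}|\leq2\tau-1$ \cite{plamenevskaya}, we have $\nu^+(C_j)\geq\tau(C_j)\to\infty$. Because the winding number is one, $C_j$ is the $m$-twisted satellite of $C$ whose pattern is the untwisted iterate $R^j$. Now take as pattern $K$ the $(n,1)$-cable of $R^j$. It has winding number $n$ and is unknotted in $S^3$. Its $(C,m)$-twist is $J=(C_j)_{n,mn+1}$. Thus $\nu^+(J\#(-K))\geq n\nu^+(C_j)+mn(n-1)/2$, which tends to infinity with $j$.
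\end{proof}

\begin{thebibliography}{99}

\bibitem{aceto-golla} P. Aceto and M. Golla, {\it Dehn surgeries and rational homology balls}, Algebr. Geom. Topol. 17 (2017).

\bibitem{allen-livingston} S. Allen and C. Livingston, {\it Unknotting with a single twist}, arXiv:2005.10717.

\bibitem{azarpendar} S. Azarpendar, {\it Twisting, stabilization and bordered Floer homology}, arXiv:2507.15144.

\bibitem{baker-motegi} K. L. Baker and K. Motegi, {\it Seifert vs slice genera of knots in twist families and a characterization of braid axes}, arXiv:1705.10373.

\bibitem{ballinger-dunkerley} W. Ballinger and G. Dunkerley, {\it Twisting and foam inequalities for the upsilon invariant}, arXiv:2611.23521.

\bibitem{bcg} J. Bodn\'ar, D. Celoria and M. Golla, {\it A note on cobordisms of algebraic knots}, Algebr. Geom. Topol. 17 (2017).

\bibitem{borodzik-livingston} M. Borodzik and C. Livingston, {\it Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma 2 (2014).

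\bibitem{czz} D. Chen, I. Zemke and H. Zhou, {\it L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem{cfhh} T. D. Cochran, B. D. Franklin, M. Hedden and P. D. Horn, {\it Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{gordon} C. McA. Gordon, {\it Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{hmp} K. Hayden, T. E. Mark and L. Piccirillo, {\it Exotic Mazur manifolds and knot trace invariants}, arXiv:1908.05269.

\bibitem{hom-lidman} J. Hom and T. Lidman, {\it A note on positive definite, symplectic four-manifolds}, arXiv:1510.00373.

\bibitem{hom-wan} J. Hom and S. Wan, {\it Heegaard Floer knot trace invariants, exotic 4-manifolds, and symplectic obstructions}, arXiv:2608.09734.

\bibitem{hom-wu} J. Hom and Z. Wu, {\it Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. 14 (2016).

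\bibitem{mmp} C. Manolescu, M. Marengon and L. Piccirillo, {\it Relative genus bounds in indefinite four-manifolds}, arXiv:2012.12270.

\bibitem{mo} C. Manolescu and P. Ozsv\'ath, {\it Heegaard Floer homology and integer surgeries on links}, Geom. Topol. 29 (2025).

\bibitem{nemethi} A. N\'emethi, {\it On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{ni-wu} Y. Ni and Z. Wu, {\it Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{os-abs} P. Ozsv\'ath and Z. Szab\'o, {\it Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{os-plumbed} P. Ozsv\'ath and Z. Szab\'o, {\it On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem{os-triangles} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

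\bibitem{os-integer} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem{plamenevskaya} O. Plamenevskaya, {\it Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).

\bibitem{ray} A. Ray, {\it Satellite operators with distinct iterates in smooth concordance}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{roberts} L. P. Roberts, {\it Extending Van Cott's bounds for the $\tau$-invariant of satellite knots}, arXiv:0912.4297.

\bibitem{sato} K. Sato, {\it A full-twist inequality for the $\nu^+$-invariant}, arXiv:1706.02820.

\bibitem{vancott} C. A. Van Cott, {\it Ozsv\'ath--Szab\'o and Rasmussen invariants of cable knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem{wu} Z. Wu, {\it A cabling formula for $\nu^+$ invariant}, arXiv:1501.04749.

\bibitem{zemke} I. Zemke, {\it Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).

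\end{thebibliography}

\end{document}
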